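\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The First Painlev\'e Equation]{Counting Real Solutions of the Dirichlet Problem for the First Painlev\'e Equation on Arbitrary Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the real solutions of $y''=6y^2-x$, $y(a)=A$, $y(b)=B$. For $a<b\leq0$ Joshi and Kitaev showed that there are at most two. We prove that their trichotomy persists for $b>0$ unless $-2\sqrt{b/6}<B<\sqrt{b/6}$. In the remaining range, for fixed $a$ and $A$, either there are always at most two solutions, or their number is given by an explicit elliptic integral, of size $b^{5/4}$, with an error $O(\log b)$ uniform in $B$. Outside shrinking strips about $B=-\sqrt{b/6}$ the error is bounded and each Morse index occurs at most twice.
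\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Real solutions of the first Painlev\'e equation,
\begin{equation}\label{p1}
y''=6y^2-x,
\end{equation}
behave very differently on the two semi-axes. For $x\leq0$ they are convex. For $x>0$ the potential has a well, and a solution may be caught in it and oscillate for ever. This paper is about the number $N$ of solutions of Equation~(\ref{p1}) which are regular on $[a,b]$ and satisfy
\begin{equation}\label{bvp}
y(a)=A,\qquad y(b)=B,\qquad A,B\in\mathbb R.
\end{equation}

Joshi and Kitaev \cite[Theorem 7.2]{JK} found $N$ for $a<b\leq0$. They constructed a function $Z=Z(b,B,A)<b$ such that $N=0$, $1$, or $2$ according as $a<Z$, $a=Z$, or $a>Z$. Their proof rests on the fact that two integral curves meet at most twice, which fails for $x>0$.

\subsection{}
Work on the positive semi-axis has mostly concerned the initial value problem and conditions at infinity. Holmes and Spence \cite{HS} and Hastings and Troy \cite{HT} studied solutions with $y(0)=0$ which follow the parabola $y=\sqrt{x/6}$. Kapaev \cite{Ka} described the oscillatory, separatrix, and singular solutions in terms of Stokes multipliers. Their distribution in the plane of initial data was investigated in \cite{BK,LLLZ}. We know of no count of the solutions of Problem~(\ref{bvp}) for $b>0$. The closest results of this kind concern a different equation with a quadratic nonlinearity, Carrier's problem. For it Ai \cite{Ai} and Wong and Zhao \cite{WZ} estimated the number of spikes and of solutions; see also \cite{CF}.

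\subsection{}
A \emph{solution} is real and is considered on its interval of existence, a maximal interval without poles. We put $\sigma=\sigma(x)=\sqrt{x/6}$ for $x\geq0$ and call
$$
\mathcal W=\{(x,y):\ x>0,\ -2\sigma(x)<y<\sigma(x)\}
$$
the \emph{well}. A \emph{Jacobi field} along $y$ is a nonzero solution of $v''=12yv$. The \emph{index} of $y$ on $[a,b]$ is the number of zeroes in $(a,b)$ of a Jacobi field vanishing at $a$. It is the Morse index of $y$ for the action $\int_a^b(\frac12y'^2+2y^3-xy)\,dx$. The letters $C$ and $c$ denote positive constants, which are absolute except in \S~\ref{sect:bvp}, where they depend on $a$ and $A$. We write $f\asymp g$ for $cg\leq f\leq Cg$.

\subsection{}
Our first result, Theorem~\ref{Thm:Z}, is that the trichotomy of \cite{JK} holds whenever $(b,B)\notin\mathcal W$.

The main result, Theorem~\ref{Thm:main}, deals with the well. Fix $a$ and $A$. If no solution through $(a,A)$ is caught in the well, then $N\leq2$ for all $b$ and $B$. Otherwise, as $b\to+\infty$,
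\begin{equation}\label{eq:intro}
N=\frac4\pi\int_{e_2}^{e_1}\sqrt{2b(\lambda-B)-4(\lambda^3-B^3)}\,d\lambda+O(\log b)
\end{equation}
uniformly for $(b,B)\in\mathcal W$, where $e_2<e_1$ are the two largest roots of the radicand. The error is $O(1)$ if $|B+\sigma(b)|\geq b^{-1/8}\sqrt{\log b}$. Moreover, for every $b>0$ and $|B+\sigma(b)|\geq Cb^{-1/8}$, the solutions taken in order of decreasing initial slope have the indices
$$
0,1,\ldots,k_+,\ k_-,k_--1,\ldots,1
$$
for some $k_\pm\geq0$. The two solutions of \cite{JK} form the list $0,1$. For $a=A=B=0$ one gets $N=\kappa b^{5/4}+O(1)$ with an explicit constant $\kappa=0.513\ldots$.

\subsection{}
The main tool is Lemma~\ref{Lem:reflection}. It compares two neighbouring arches of a Jacobi field by reflecting the solution in their common zero. Comparison of reflected arches is classical for monotone potentials \cite{Ma}, and reflection of a nonlinear solution is the idea of the moving plane method \cite{GNN}. Here the potential $12y$ oscillates, but it suffices that $y'\leq0$ at the single point of reflection. This gives the monotonicity of conjugate points near the two separatrices, where asymptotic methods are hardest to apply. The use of convexity in \S~\ref{sect:Z} goes back to Moore and Nehari \cite{MN} and to Ambrosetti and Prodi \cite{AP}.

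In \S~\ref{sect:S} we count oscillations with two functions, $\mathcal S$ and $\Phi$. They are suggested by the first two terms of the WKB periods of the Lax pair (cf.\ \cite{KK}), but we only need to differentiate them.

\subsection{}
One natural statement remains unproved. In the strip $|B+\sigma(b)|<Cb^{-1/8}$ we obtain the count (\ref{eq:intro}), but not the list of indices. This is left as Conjecture~\ref{Con}.

\section{Free and Trapped Solutions}\label{sect:free}
\begin{proposition}\label{Prop:poles}
Let $\beta\leq+\infty$ be the right bound of the interval of existence of the solution with $y(a)=A$, $y'(a)=p$. Then $\beta$ is continuous in $(a,A,p)$, and $\beta-a\to0$ as $|p|\to\infty$, uniformly for bounded $a$ and $A$. If data with $\beta\leq b$ are a limit of data with $\beta>b>a$, then $y(b)\to+\infty$ along the latter.
\end{proposition}
\begin{proof}
If $\beta$ is finite, then $y''\geq-\beta$, which forces $y,y'\to+\infty$ as $x\to\beta$. Conversely, let $y(x_0)=R$ and $y'(x_0)\geq0$, where $R$ is large compared with $|x_0|$. Then $y''\geq5y^2$ to the right of $x_0$, so $y$ increases and has a pole within a distance $O(R^{-1/2})$. Together with continuous dependence on the data, this proves the first and the last statements. For large $|p|$ the function $|p|^{-2/3}y(a+|p|^{-1/3}t)$ is close to a solution of $u''=6u^2$, $u(0)=0$, $u'(0)=\pm1$. Both of these solutions blow up at a finite $t>0$.
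\end{proof}

Put $V(x,y)=xy-2y^3$ and $H=\frac12y'^2+V(x,y)$. Then $H'=y$ along solutions, $(4\sigma^3)'=\sigma$, and
\begin{equation}\label{eq:V}
V-4\sigma^3=-2(y-\sigma)^2(y+2\sigma),\qquad V+4\sigma^3=2(y+\sigma)^2(2\sigma-y).
\end{equation}

\begin{definition}
A solution is \emph{trapped at} $x$ if $x>0$, $y(x)<\sigma(x)$, and $H(x)<4\sigma(x)^3$. Otherwise it is \emph{free at} $x$. It is \emph{trapped} if it is trapped at some point. The infimum $x_c$ of such points is its \emph{capture point}.
\end{definition}
By Equation~(\ref{eq:V}), a solution trapped at $x$ has $(x,y(x))\in\mathcal W$.

\begin{lemma}\label{Lem:trap}
{\rm(1)} A solution trapped at $x_0$ exists and is trapped at every $x\geq x_0$, and there $y(x)<\sigma(x_0)$ and $H(x)<V(x,\sigma(x_0))$.

{\rm(2)} If $x_0\geq0$, $y(x_0)\leq\sigma(x_0)$, and $H(x_0)\leq4\sigma(x_0)^3$, then $y$ is trapped at every $x>x_0$.

{\rm(3)} If $y$ is free at $x_0$, then it has at most one critical point to the left of $x_0$, and this point is a minimum.
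\end{lemma}
\begin{proof}
(1) The function $H-V(x,\sigma(x_0))$ is negative at $x_0$ and has the derivative $y-\sigma(x_0)$. It cannot be negative at a point where $y=\sigma(x_0)$. Hence it and its derivative stay negative. Finally, $V(x,\sigma(x_0))\leq4\sigma(x)^3$.

(2) If $y(x_0)=\sigma(x_0)$, then $y'=y''=0$ and $y'''=-1$ at $x_0$. So in all cases $y<\sigma$ just to the right of $x_0$, and $H-4\sigma^3$ decreases there.

(3) A critical point with $y''\leq0$ satisfies the conditions of (2).
\end{proof}
In particular $H(x_c)=4\sigma(x_c)^3$. With a Jacobi field $v$ we associate the function
\begin{equation}\label{eq:J}
J=y'v'-y''v,\qquad\text{for which}\qquad J'=v.
\end{equation}
Let $z_0<z_1$ be consecutive zeroes of $v$, with $v>0$ between them. Then $J(z_1)>J(z_0)$, and $J=y'v'$ at both points. Therefore
\begin{equation}\label{eq:consec}
y'(z_0)\geq0\quad\Rightarrow\quad y'(z_1)<0.
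\end{equation}

\begin{lemma}\label{Lem:free}
Let $y$ be free at $x_0$. Then a Jacobi field has at most two zeroes in $x\leq x_0$. If it has two, then $y'>0$ at the second one.
\end{lemma}
\begin{proof}
By (\ref{eq:consec}) and Lemma~\ref{Lem:trap}(1), it suffices to show that there cannot be two zeroes in $x\leq x_0$ when $y$ is free at $x_0$ and $y'(x_0)\leq0$.

Put $u(t)=y(x_0-t)$, and let $\hat u$ solve $\hat u''=6\hat u^2-x_0$ with the same data at $t=0$. Thus $\hat u'(0)\geq0$. Since $y$ is free at $x_0$, the phase portrait shows that either $\hat u'>0$ for $t>0$, or $\hat u\equiv\sigma(x_0)$. Put $\phi=\hat u'$ in the first case and $\phi=\cosh(t\sqrt{12\hat u})$ in the second. Then $\phi''=12\hat u\phi$, and $\phi>0$ for $t>0$. For $d=u-\hat u$ we have
$$
(d'\phi-d\phi')'=(6d^2+t)\phi>0,\qquad d=O(t^3).
$$
Hence $u>\hat u$ for $t>0$, and $\hat u$ exists as long as $u$ does. By Sturm's theorem $\phi$ would have to vanish strictly between two zeroes of a solution of $\psi''=12u\psi$.
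\end{proof}

For trapped solutions we use the notation
$$
\xi=y+\sigma,\qquad E=H+4\sigma^3=\tfrac12y'^2+2\xi^2(3\sigma-\xi),\qquad x_*=\max\{x_c,1\}.
$$
For $x\geq x_c$ we have $|\xi|\leq2\sigma$ and $\frac12y'^2+2\sigma\xi^2\leq E\leq8\sigma^3$.

\begin{lemma}\label{Lem:E}
Every trapped solution satisfies $1+x^{-1/4}E(x)\asymp x_*^{5/4}$ for all $x\geq x_*$. In particular $\xi=O(x^{-1/8})$ and $y'=O(x^{1/8})$, uniformly for bounded $x_c$.
\end{lemma}
\begin{proof}
Put $F_\nu=E+y'/(12\sigma)+\nu\xi y'/x$. Using $E'=\xi$ and $y''=6\xi(\xi-2\sigma)$, one finds
\begin{gather*}
xF_\nu'=2\nu E+\xi^2\bigl((3-24\nu)\sigma+10\nu\xi\bigr)+O(|y'|x^{-1/2}),\\
F_\nu=E+O(|y'|x^{-1/2}).
\end{gather*}
For $x\geq4x_*$, Lemma~\ref{Lem:trap}(1) gives $\xi\leq\frac32\sigma$. Since $y'=O(x^{3/4})$, the choice $\nu=\frac13$ yields $(x^{-2/3}F_{1/3})'\leq Cx^{-17/12}$. Consequently
$$
E\leq C\delta^2x^{3/2}\quad\text{for } x\geq x_*,\qquad\text{where}\quad\delta=(x_*/x)^{5/12}.
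$$
It follows that $|y'|x^{-1/2}\leq C\delta x^{1/4}$ and $|\xi|^3\leq C\delta E$. Now take $G=x^{-1/4}F_{1/8}$. Then
$$
|G-x^{-1/4}E|\leq C\delta,\qquad |xG'|\leq C\delta(1+|G|).
$$
As $\int_{x_*}^\infty\delta\,dx/x=12/5$, the quantity $1+x^{-1/4}E$ changes only by a bounded factor on $[x_*,\infty)$. At $x_*$ it is comparable with $x_*^{5/4}$, because $E(x_c)=8\sigma(x_c)^3$.
\end{proof}
Thus trapped solutions tend to $-\infty$, and their Jacobi fields have infinitely many zeroes.

\begin{lemma}\label{Lem:zero}
There is $X_0$ such that, if $y$ is trapped at $x_0\geq X_0$, then every Jacobi field has a zero in $(x_0,\frac32x_0)$.
\end{lemma}
\begin{proof}
Suppose there are counterexamples with $x_0\to\infty$, and put $s=\frac54x_0$. By Lemma~\ref{Lem:trap}(1), a subsequence of the functions $s^{-1/2}y(s+s^{-1/4}t)$ converges to a solution of $u''=6u^2-1$ on $\mathbb R$ which is bounded and satisfies $\sup u<1/\sqrt6$. Such a solution is periodic or equals $-1/\sqrt6$. Hence $\psi''=12u\psi$ has a solution with two simple zeroes, namely $u'$ or a sine. These zeroes persist along the subsequence, and Sturm's separation theorem gives a contradiction.
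\end{proof}

\section{Zeroes of Jacobi Fields}\label{sect:zeroes}
\begin{lemma}\label{Lem:reflection}
Let $z_-<z<z_+$ be consecutive zeroes of a Jacobi field $v$, and let $y'(z)\leq0$. Then $z_+-z<z-z_-$, and $|v(z+t)|<|v(z-t)|$ for $0<t\leq z_+-z$. In particular, for $\nu>0$,
\begin{equation}\label{eq:arches}
\int_{z_-}^z|v|^\nu dx-\int_z^{z_+}|v|^\nu dx>\int_{z_-}^{2z-z_+}|v|^\nu dx>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell=\min\{z-z_-,z_+-z\}$. On $[0,\ell]$ put $v_\pm(t)=|v(z\pm t)|$ and $d(t)=y(z-t)-y(z+t)$. Equation~(\ref{p1}) gives $d''=12y(z+t)d+6d^2+2t$. Hence
$$
(d'v_+-dv_+')'=(6d^2+2t)v_+>0\qquad\text{on }(0,\ell).
$$
So $d/v_+$ increases from the value $-2y'(z)/|v'(z)|\geq0$, and $d>0$ on $(0,\ell)$. Therefore
$$
(v_-'v_+-v_-v_+')'=12\,d\,v_-v_+>0,
$$
and $v_-/v_+$ increases from the value $1$. The last Wronskian is positive at $\ell$, which excludes $v_-(\ell)=0$.
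\end{proof}

\begin{lemma}\label{Lem:alternation}
Let $z_0<z_1<\ldots<z_n$ be consecutive zeroes of a Jacobi field, and let $y'(z_0)\geq0$. Then $(-1)^jy'(z_j)>0$ for $1\leq j\leq n$, and $J$ has the sign of $v'(z_0)$ on $(z_0,z_n]$.
\end{lemma}
\begin{proof}
We may assume that $v'(z_0)>0$. Then $J(z_0)\geq0$, and $J$ increases on $[z_0,z_1]$, so that $y'(z_1)<0$. By Equation~(\ref{eq:J}) and Inequality~(\ref{eq:arches}) with $\nu=1$, the decrease of $J$ on $[z_1,z_2]$ is smaller than the previous increase. Thus $J>0$ on $(z_0,z_2]$ and $y'(z_2)>0$. Now repeat the argument from $z_2$.
\end{proof}

\begin{definition}
Fix $a$ and $A$, and let $y(x;p)$ be the solution with $y(a)=A$, $y'(a)=p$. From now on $v=\partial_py$ and $w=\partial_p^2y$. Let $a<x_1(p)<x_2(p)<\ldots$ be the zeroes of $v$ in $x\geq a$, as many as exist, and put $K_k=\int_a^{x_k}v^3dx$.
\end{definition}
For this Jacobi field $J=\partial_pH$ and $J(a)=p$. Since $w''=12yw+12v^2$ and $w(a)=w'(a)=0$, we have
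\begin{equation}\label{eq:K}
w'v-wv'=12\int_a^xv^3dx,\qquad\frac{dx_k}{dp}=-\frac{w(x_k)}{v'(x_k)}=\frac{12K_k}{v'(x_k)^2}.
\end{equation}

\begin{proposition}\label{Prop:K}
{\rm(1)} If $y'(x_j)<0$ for all odd $j$, then $K_k>0$ for all $k$, and $K_2<K_4<\ldots$. This is the case if $p\geq0$.

{\rm(2)} If $y'(x_j)<0$ for all even $j\geq2$ and $K_3<0$, then $K_k<0$ for all $k\geq2$.
\end{proposition}
\begin{proof}
Write $K_k=m_1-m_2+\ldots\pm m_k$, where $m_j$ is the integral of $|v|^3$ over the $j$th arch. By Inequality~(\ref{eq:arches}), $y'(x_j)<0$ implies $m_j>m_{j+1}$. This gives (1), the last claim being Lemma~\ref{Lem:alternation} with $z_0=a$. In case (2) it gives $0>K_3>K_5>\ldots$, while $K_{2j}<K_{2j+1}$.
\end{proof}

\section{The Functions $B_*(a,b,A)$ and $Z(b,B,A)$}\label{sect:Z}
Let $D$ be the set of slopes $p$ for which $y(x;p)$ is regular on $[a,b]$, and put $f(p)=y(b;p)$. Then $N$ is the number of roots of $f(p)=B$, and $f'(p)=v(b)$. By Proposition~\ref{Prop:poles}, $D$ is open and bounded, and $f\to+\infty$ at its boundary. Since $f$ is analytic, $N$ is finite.

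For two slopes $p\neq\tilde p$ put $d=y(\cdot\,;\tilde p)-y(\cdot\,;p)$ and $v=v(\cdot\,;p)$. Then
\begin{equation}\label{eq:convex}
d'v-dv'=6\int_a^xd^2v\,dx.
\end{equation}
Suppose that $v>0$ on $(a,x_0)$. Then $d/v$ increases there from the value $\tilde p-p$. For $\tilde p>p$ this gives $d>0$. By Sturm's theorem $v(\cdot\,;\tilde p)$ then has no zeroes in $(a,x_0]$, as far as it exists.

\begin{theorem}\label{Thm:B}
For any $a<b$ and $A$ there is $B_*=B_*(a,b,A)\in(-\infty,+\infty]$ such that:
\begin{enumerate}
\item $N=0$ if $B<B_*$, $N=1$ if $B=B_*$, and $N\geq2$ if $B>B_*$;
\item if $B>B_*$ and all solutions of Problem~{\rm(\ref{bvp})} are free at $b$, then $N=2$, and the indices are $0$ and $1$;
\item for any $B$ and $k$, at most one solution with $y'(a)\geq0$ has index $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $D$ is empty, put $B_*=+\infty$. Otherwise let $D_0$ be the set of $p\in D$ with $v>0$ on $(a,b]$. We have just seen that $D_0$ contains, with each of its points, all larger points of $D$.

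Near its right end, every component of $D$ has a point with $f'>0$ and $(b,f)\notin\mathcal W$. By Lemma~\ref{Lem:free} this point lies in $D_0$. Near its left end, every component has a point with $f'<0$, which does not lie in $D_0$. Hence $D$ is a single interval, $p_*=\inf D_0$ belongs to $D$, and $x_1(p_*)=b$. Equation~(\ref{eq:convex}) with $p=p_*$ and $x=b$ shows that $f(\tilde p)>f(p_*)$ for $\tilde p\neq p_*$. This proves (1) with $B_*=f(p_*)$.

Let $B>B_*$. There is exactly one root of $f=B$ with $p>p_*$. It has index $0$ and $f'>0$. A root with $p<p_*$ has $x_1<b$. If the solution is free at $b$, Lemma~\ref{Lem:free} shows that its index is $1$ and $f'<0$. If this holds at all roots with $p<p_*$, there is only one of them. This proves (2).

By Equation~(\ref{eq:K}) and Proposition~\ref{Prop:K}(1), the index is a non-increasing function of $p\in D\cap[0,\infty)$. On an interval of constant index $f$ is strictly monotonic, which proves (3).
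\end{proof}

\begin{theorem}\label{Thm:Z}
Let $(b,B)\notin\mathcal W$ and $A\in\mathbb R$. There is a finite $Z=Z(b,B,A)<b$ such that Problem~{\rm(\ref{bvp})} has no solution if $a<Z$, one solution if $a=Z$, and two solutions if $Z<a<b$.
\end{theorem}
\begin{proof}
We use the classical theorem on lower and upper solutions \cite{DH}, with a large constant as the upper solution. It says that if $u''\geq6u^2-x$ on $[a,b]$, $u(a)\leq A$, and $u(b)\leq B$, then Problem~(\ref{bvp}) has a solution which is not smaller than $u$.

Let $Z$ be the infimum of those $a$ for which $N>0$. Taking for $u$ a local solution with $u(b)<\min\{A,B\}$, we see that $Z<b$. By \cite[Theorem 2.1]{JK}, for $x_0\leq0$ there is a finite $X(x_0)$ such that no solution regular at $x_0$ is regular on $[X(x_0),x_0]$. Thus $Z>-\infty$.

All solutions of our problem are free at $b$. By Lemma~\ref{Lem:trap}(3) they do not exceed $\max\{A,B\}$. Proposition~\ref{Prop:poles} now allows a passage to the limit, which gives a solution $Y$ for $a=Z$. It has $v(b)=0$, since otherwise the implicit function theorem would give solutions for some $a<Z$. For $B>B_*$ we found above that $f'\neq0$ at both roots. Hence $B=B_*(Z,b,A)$, the solution $Y$ is unique, and $Z$ and $b$ are consecutive zeroes of its Jacobi field.

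Let $Z<a<b$. On $[a,b]$ put $u(x)=Y(x)$ if $A\geq B$, and $u(x)=Y(x-a+Z)$ if $A<B$. In both cases $u$ is a lower solution. No nonzero solution of $\psi''=12u\psi$ has two zeroes in $[a,b]$, because $u$ comes from a proper part of $[Z,b]$. By Sturm's theorem, the resulting solution $y\geq u$ has $v(b)\neq0$. Hence $B>B_*(a,b,A)$, and $N=2$.
\end{proof}

\section{The Interval of Trapped Slopes}\label{sect:T}
\begin{definition}
Denote by $T=T(a,A)$ the set of slopes $p$ for which $y(x;p)$ is trapped.
\end{definition}
The set $T$ is open and bounded. By Lemma~\ref{Lem:trap}(2), it contains $0$ if $(a,A)$ lies in the closure of $\mathcal W$. It is empty if $a\leq X(0)$.

\begin{proposition}\label{Prop:T}
If $T$ is not empty, then it is an interval $(p_-,p_+)$. The capture point and $x_2(p)$ tend to $+\infty$ as $p\to p_\pm$, and $x_1(p)\to+\infty$ as $p\to p_+$. Moreover:
\begin{enumerate}
\item for $p\in T$ close to $p_+$, $J>0$ on $[x_1,\infty)$, $y'(x_j)<0$ for odd $j$, and $K_k>0$ for all $k\geq1$;
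\item for $p\in T$ close to $p_-$, $J<0$ on $[x_1,\infty)$, and $K_k<0$ for all $k\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p_0$ be a boundary point of $T$, and denote by $y_0$, $v_0$, $J_0$ the corresponding functions. By Proposition~\ref{Prop:poles}, $y_0$ exists on $[a,\infty)$, and it is free everywhere. Lemmas~\ref{Lem:trap}(2) and \ref{Lem:free} show that $x_c\to\infty$ and $x_2\to\infty$ as $p\to p_0$ within $T$.

We first describe $y_0$. The function $z=y_0-\sigma$ satisfies $z''=6z(z+2\sigma)-\sigma''$, where $\sigma''<0$. If $z\geq0$ and $z'\geq0$ at some $x>0$, then $y_0$ would blow up. Hence for large $x$ either $z$ is positive and decreasing, or $z<0$. In the second case $H-4\sigma^3$ is non-negative and has the derivative $z$, so $z$ is integrable at infinity. Also, $y_0$ is eventually monotonic by Lemma~\ref{Lem:trap}(3). In both cases $y_0\to+\infty$ and $y_0=O(x^{1/2})$. Then $H'=y_0$ gives $y_0'=O(x^{3/4})$. Since $12y_0\geq1$ for large $x$, either $|v_0|\to\infty$, or $v_0$ and $v_0'$ decay exponentially. In the latter case $J_0\to0$.

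By Lemma~\ref{Lem:free} there are two possibilities.

(i) \emph{$v_0>0$ on $(a,\infty)$.} For $p>p_0$, Equation~(\ref{eq:convex}) gives $y(\cdot\,;p)>y_0$. Trapped solutions tend to $-\infty$, so $p_0=\sup T$. If $v_0$ decayed, the same equation would give $(d/v_0)'\geq c/v_0^2$ for large $x$, for any $p\in T$. Then $d>0$ eventually, which is again impossible. Thus $v_0\to+\infty$.

Let $p\to p_0$ within $T$. Then $x_1\to\infty$ and
$$
M:=p+\int_a^{x_1/2}v\,dx\to+\infty.
$$
Since $J(x_1)>M>0$, we have $y'(x_1)<0$. By Lemma~\ref{Lem:free} the solution is trapped at $x_1$, so $x_2<\frac32x_1$ by Lemma~\ref{Lem:zero}. Inequality~(\ref{eq:arches}) with $\nu=1$ now gives $J(x_2)>M>0$, that is, $y'(x_2)>0$. Lemma~\ref{Lem:alternation} and Proposition~\ref{Prop:K}(1) yield the conclusions of (1).

(ii) \emph{$v_0$ has exactly one zero in $(a,\infty)$, and $y_0'>0$ there.} At this zero $J_0<0$, and $J_0$ decreases afterwards. Hence $v_0$ cannot decay, and $v_0\to-\infty$.

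Let $p\to p_0$ within $T$. Then $x_1$ and $K_1$ stay bounded, and $y'(x_1)>0$. By Lemma~\ref{Lem:alternation}, $J<0$ on $[x_1,\infty)$, and $y'(x_j)<0$ for even $j\geq2$. The solution is trapped at $x_2$, so $x_3<\frac32x_2$. Inequality~(\ref{eq:arches}) with $\nu=3$ gives
$$
K_3<K_1-\int_{x_1}^{x_2/2}|v|^3dx\to-\infty.
$$
Proposition~\ref{Prop:K}(2) yields the conclusions of (2).

In case (ii), Equation~(\ref{eq:K}) shows that $x_2$ is decreasing on $T$ near $p_0$, while $x_2\to+\infty$ as $p\to p_0$. So $p_0$ is not the right end of a component of $T$. The right end of each component is therefore of type (i) and equals $\sup T$. Hence $T$ is an interval, and its left end is of type (ii).
\end{proof}
\begin{remark}
For $a=A=0$, the solutions with slopes $p_\pm$ are the separatrices studied in \cite{HS,HT}.
\end{remark}

\section{The Function $\mathcal S(x,h)$ and the Number of Oscillations}\label{sect:S}
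\begin{definition}
For $x>0$ and $|h|\leq4\sigma^3$, let $e_3\leq e_2\leq e_1$ be the roots of $Q(\lambda)=2(V(x,\lambda)-h)$. Define
$$
\mathcal S(x,h)=\int_{e_2}^{e_1}\sqrt{Q(\lambda)}\,d\lambda.
$$
\end{definition}
The function $\mathcal S$ decreases in $h$ and vanishes at $h=4\sigma^3$.

Let $\Omega$ be the set of $(x,y,\eta)$ with $x>0$ and $y\leq\sigma$ for which $h=\frac12\eta^2+V(x,y)$ lies in $(-4\sigma^3,4\sigma^3]$. On $\Omega$ we have $e_3\leq y\leq e_2$ and $e_3<e_2$. Put $r=(4+h/\sigma^3)^{1/2}$. The substitution
$$
\lambda=\lambda(\varphi)=\tfrac12(e_1+e_2)+\tfrac12(e_1-e_2)\cos\varphi
$$
turns $d\lambda/\sqrt Q$ into $d\varphi/(2\sqrt{\lambda-e_3})$, up to orientation. For $\eta\neq0$ define
\begin{equation}\label{eq:Phi1}
\Phi=\frac\eta2\int_{e_2}^{e_1}\frac{d\lambda}{(\lambda-y)\sqrt Q}=\frac\eta4\int_0^\pi\frac{d\varphi}{(\lambda-y)\sqrt{\lambda-e_3}},
\end{equation}
the second integral making sense also for $e_1=e_2$. We have
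$$
\int_0^\pi\frac{d\varphi}{\lambda-y}=\frac{\pi}{\sqrt{(e_1-y)(e_2-y)}},\qquad\eta^2=4(y-e_3)(e_2-y)(e_1-y).
$$
Subtracting from $(\lambda-e_3)^{-1/2}$ its value at $\lambda=y$, we therefore obtain
\begin{equation}\label{eq:Phi2}
\Phi=\frac\pi2\operatorname{sign}\eta-\frac\eta{4\sqrt{y-e_3}}\int_0^\pi\frac{d\varphi}{\sqrt{\lambda-e_3}\,(\sqrt{\lambda-e_3}+\sqrt{y-e_3})}.
\end{equation}

\begin{lemma}\label{Lem:Phi}
The function $\Phi$ is bounded. It is analytic on $\Omega$, apart from the jump of $\frac\pi2\operatorname{sign}\eta$ at $y=e_2$. The function $\Psi=\partial_x\Phi$ is analytic on $\Omega$ and odd in $\eta$, and
\begin{equation}\label{eq:scaling}
\Psi(x,y,\eta)=x^{-1}\Psi(1,x^{-1/2}y,x^{-3/4}\eta).
\end{equation}
For $x=1$ we have $|\Psi|\leq C/r$ and $|\nabla\Psi|\leq C/r^2$.
\end{lemma}
\begin{proof}
The function $\Phi$ is odd in $\eta$ and invariant under $(x,y,\eta)\mapsto(\mu^4x,\mu^2y,\mu^3\eta)$. This gives Equation~(\ref{eq:scaling}) and allows us to work near $x=1$.

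The root $e_3$ is simple. Hence $e_3$, $e_1+e_2$, and $(e_1-e_2)^2$ are analytic in $(x,y,\eta)$. The integrals over $\varphi$ are even in $e_1-e_2$. So the right side of (\ref{eq:Phi1}) is analytic where $y<e_2$, and the last term of (\ref{eq:Phi2}) is analytic where $y>e_3$, even if $e_1=e_2$. These two regions cover $\Omega$. By compactness, the bounds hold for $r\geq r_0>0$.

For small $r$ we have $e_2-e_3\asymp r$, $|\eta|\leq Cr$, and $\lambda-e_2\asymp\psi^2$, where $\psi=\pi-\varphi$. Use (\ref{eq:Phi1}) if $e_2-y\geq y-e_3$, and (\ref{eq:Phi2}) otherwise. Consider the complex polydisc of radius $cr$ about the given point. In it $h+4\sigma^3$ changes by $O(cr^2)$, so the roots stay simple and move by $O(cr)$. For small $c$ the two expressions are therefore holomorphic in the polydisc. They are bounded there by
$$
Cr\int_0^\pi\frac{d\psi}{(r+\psi^2)^{3/2}}\leq C\qquad\text{and}\qquad Cr^{1/2}\int_0^\pi\frac{d\psi}{r+\psi^2}\leq C,
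$$
respectively. Cauchy's estimates finish the proof.
\end{proof}

\begin{proposition}\label{Prop:n}
There is $X_1\geq X_0$ with the following property. If $X_1\leq x_c\leq b$, and $n$ is the number of local maxima of $y$ to the left of $b$, then
$$
\bigl|\pi n-\mathcal S(b,H(b))\bigr|\leq C\bigl(1+x_c^{-5/4}\log(b/x_c)\bigr).
$$
\end{proposition}
\begin{proof}
For large $X_1$, Lemma~\ref{Lem:E} shows that $r^2\asymp(x_c/x)^{5/4}$ along the solution for $x\geq x_c$. In particular $(x,y,y')\in\Omega$, and the critical points to the right of $x_c$ are nondegenerate.

The operator $\mathcal D=\eta\partial_y+(6y^2-x)\partial_\eta$ annihilates $h$, and hence $Q$. With $s=\lambda-y$ we have $Q=-\eta^2-2(6y^2-x)s-12ys^2-4s^3$. A direct calculation gives
$$
\mathcal D\,\frac{\eta}{s\sqrt Q}=\frac1{\sqrt Q}\left(\frac{6y^2-x}s+\frac{\eta^2}{s^2}\right)=\frac{2s}{\sqrt Q}+\frac\partial{\partial\lambda}\frac{\sqrt Q}s.
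$$
Integrating over $[e_2,e_1]$ and using $H'=y$, we find along the solution
$$
\mathcal D\Phi=\int_{e_2}^{e_1}\frac{\lambda-y}{\sqrt Q}\,d\lambda=\frac d{dx}\mathcal S(x,H(x)).
$$
Between the maxima, $d\Phi/dx=\mathcal D\Phi+\Psi$. At each maximum $\Phi$ drops by $\pi$, and $\mathcal S=0$ at $x_c$. Therefore
$$
\mathcal S(b,H(b))=\pi n+O(1)-\int_{x_c}^b\Psi(x,y,y')\,dx.
$$
On $[x_c,4x_c]$ we have $r\geq c$, so this part of the integral is $O(1)$.

Let $x_0\geq4x_c$ and $\epsilon=x_0^{-5/4}$. In the variables $x=x_0(1+\epsilon t)$, $y=x_0^{1/2}u$ we have
$$
\ddot u=6u^2-1-\epsilon t,\qquad\Psi(x,y,y')\,dx=\epsilon\Psi(1+\epsilon t,u,\dot u)\,dt.
$$
Let $\hat u$ solve the equation with $\epsilon=0$ and the same data at $t=0$. By Lemma~\ref{Lem:trap}(1), $\hat u\leq\sigma(1)/2$. So $\hat u$ is periodic, with period $\tau\asymp1$. On $[0,\tau]$ the point $(1+\epsilon t,u,\dot u)$ stays within $O(\epsilon)$ of $(1,\hat u,\dot{\hat u})$. This distance is small compared with $r$, since $r^2\asymp x_c^{5/4}\epsilon$.

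As $\Psi$ is odd in $\eta$, its integral over the periodic orbit vanishes. By Lemma~\ref{Lem:Phi}, the segment $0\leq t\leq\tau$ thus contributes $O(\epsilon^2/r^2)=O(x_c^{-5/4}\epsilon)$. The integral of $dx/x$ over this segment is comparable with $\epsilon$. Covering $[4x_c,b]$ by successive segments of this kind, we get the total $O(x_c^{-5/4}\log(b/x_c))$. The last, incomplete, segment contributes $O(\epsilon/r)=O(1)$.
\end{proof}

\section{Boundary Value Problems}\label{sect:bvp}
Suppose that $T\neq\emptyset$. Choose $\hat p_-<\hat p_+$ in $T$ so close to $p_-$ and $p_+$ that, on $(p_-,\hat p_-]$ and $[\hat p_+,p_+)$, the conclusions of Proposition~\ref{Prop:T} hold and $x_c>\max\{a,X_1\}$. On the compact interval $P=[\hat p_-,\hat p_+]$ the capture point is bounded. By Lemma~\ref{Lem:E}, for large $b$,
\begin{equation}\label{eq:strip}
E(b;p)\leq Cb^{1/4},\qquad|f(p)+\sigma(b)|<Cb^{-1/8},\qquad p\in P.
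\end{equation}

\begin{lemma}\label{Lem:middle}
For large $b$ and $(b,B)\in\mathcal W$, at most $C\log b$ solutions of Problem~{\rm(\ref{bvp})} have their slopes in $P$.
\end{lemma}
\begin{proof}
We first show that there is a complex rectangle $U$, containing $P$ in its interior, such that for $p\in U$ the function $y(x;p)$ is regular for all real $x\geq a$, and
\begin{equation}\label{eq:complex}
|y(x;p)|+|y'(x;p)|\leq Cx\qquad\text{for large }x.
\end{equation}
Put $\omega=\sqrt{12\sigma}$, $t=\int_0^x\omega\,dx$, and $\zeta=\omega^{1/2}(y+\sigma)$. Equation~(\ref{p1}) becomes
$$
\ddot\zeta+\zeta=\gamma t^{-1/2}\zeta^2+\gamma_1t^{-2}\zeta+\gamma_2t^{-3/2},
$$
with real constants $\gamma$, $\gamma_1$, $\gamma_2$. Let $\alpha_\pm=\zeta\pm i\dot\zeta$ and $R=1+|\alpha_+|+|\alpha_-|$. By Lemma~\ref{Lem:E}, $R\leq C$ for $p\in P$ and large $t$.

Apply the usual normal form transformation of the quadratic oscillator, $\tilde\alpha_\pm=\alpha_\pm+t^{-1/2}\Pi_{2,\pm}+t^{-1}\Pi_{3,\pm}$. Here $\Pi_{j,\pm}$ are the homogeneous polynomials of degree $j$ in $\alpha_+,\alpha_-$ which remove the non-resonant terms, and $\tilde\alpha_-=\overline{\tilde\alpha_+}$ for real solutions. As long as $R\leq t^{1/20}$,
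$$
\frac{d\tilde\alpha_\pm}{dt}=\mp i\tilde\alpha_\pm\Bigl(1-\frac{5\gamma^2}{12t}I\Bigr)+O(t^{-3/2}R^4),\qquad I=\tilde\alpha_+\tilde\alpha_-.
$$
Hence $\dot I=O(t^{-3/2}R^5)=O(t^{-5/4})$. Choose $t_0$ large, and then $U$ so thin that at $t_0$ we have $R\leq C$ and $\operatorname{Im}I$ is very small. Then $\frac5{12}\gamma^2|\operatorname{Im}I|\leq\frac1{40}$ for $t\geq t_0$, as long as $R\leq t^{1/20}$. It follows that $R\leq C(t/t_0)^{1/40}$, with $C$ independent of $t_0$. For large $t_0$ this is strictly stronger than $R\leq t^{1/20}$, so it holds for all $t\geq t_0$. This proves (\ref{eq:complex}).

Thus $f-B$ is holomorphic in $U$ and bounded there by $Cb$. Now take $p=\hat p_+$. The local minima of $\int_a^xv^3dx$ are $K_2<K_4<\ldots$, by Proposition~\ref{Prop:K}(1). So Equation~(\ref{eq:K}) gives $w'v-wv'\geq12K_2>0$ at $b$. By (\ref{eq:complex}) and Cauchy's estimates, $|v'(b)|+|w'(b)|\leq Cb$. Therefore
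$$
|f'(\hat p_+)|+|f''(\hat p_+)|\geq c/b.
$$
Hence $|f-B|\geq c/b$ at some point of a fixed small disc about $\hat p_+$. Map $U$ conformally onto the unit disc, sending this point to the origin. Jensen's formula bounds the number of zeroes of $f-B$ in $P$ by $C\log b$.
\end{proof}

\begin{theorem}\label{Thm:main}
Fix $a,A\in\mathbb R$. If $T(a,A)$ is empty, then for all $b>a$ Problem~{\rm(\ref{bvp})} has no solution, one solution, or two solutions according as $B<B_*$, $B=B_*$, or $B>B_*$. If $T(a,A)$ is not empty, there is $C=C(a,A)$ with the following properties.
\begin{enumerate}
\item Let $b>\max\{a,0\}$, $B>B_*$, and $|B+\sigma(b)|\geq Cb^{-1/8}$. Then the solutions, in order of decreasing slope $y'(a)$, have the indices
\begin{equation}\label{eq:list}
0,1,\ldots,k_+,\ k_-,k_--1,\ldots,1
\end{equation}
for some $k_\pm\geq0$, the second part being empty if $k_-=0$.
\item For $b\geq C$ and all $B$ with $-2\sigma(b)<B<\sigma(b)$,
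\begin{equation}\label{eq:count}
\left|N-\frac4\pi\mathcal S\bigl(b,V(b,B)\bigr)\right|\leq C\left(1+\frac{\log b}{1+b^{1/4}(B+\sigma(b))^2}\right).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The case of empty $T$ follows from Theorem~\ref{Thm:B}, as does (1) for $(b,B)\notin\mathcal W$. For bounded $b$ we can enlarge $C$ so that the condition in (1) implies $(b,B)\notin\mathcal W$. So let $b$ be large and $(b,B)\in\mathcal W$. Put $h=V(b,B)$, and let $m(p)$ be the index of $y(\cdot\,;p)$ on $[a,b]$. Every solution of the problem satisfies $H(b;p)\geq h$.

\emph{Slopes $p\geq\hat p_+$.} By Proposition~\ref{Prop:T} and Equation~(\ref{eq:K}), each $x_k$ increases to $+\infty$ on $[\hat p_+,p_+)$. Let $q_1>q_2>\ldots$ be the roots of $x_k(q_k)=b$ in this interval. Then $q_1=p_*$, and $m=0$ for $p\geq q_1$. For $q_{k+1}\leq p<q_k$ we have $m=k$, and $(-1)^kf$ is strictly increasing there; the last of these intervals is cut off at $\hat p_+$. Thus each index occurs at most once.

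For $p\in[\hat p_+,q_1]$ the solution is trapped at $b$, by Lemma~\ref{Lem:free}. On this segment $H(b;p)$ is strictly increasing, since its derivative is $J(b)>0$. We claim that, if $p$ lies in this segment, $m(p)=k$, and $H(b;p)\geq h$, then
\begin{equation}\label{eq:claim}
(-1)^i\bigl(f(\pi_i)-B\bigr)>0\quad\text{for some }\pi_i\in(q_{i+1},q_i),\qquad1\leq i<k.
\end{equation}
Indeed, $y'(b)v'(b)=J(b)>0$ at $q_i$ and at $q_{i+1}$. So $y'(b)$ has opposite signs at these points and vanishes at some $\pi_i$ between them. There $-y''(b)v(b)=J(b)>0$, and $v(b)$ has the sign $(-1)^i$. Hence $f(\pi_i)$ is the root $e_2$ for even $i$, and the root $e_3$ for odd $i$, of the equation $V(b,\lambda)=H(b;\pi_i)$. As $H(b;\pi_i)>h$, the number $B$ lies strictly between these two roots. This proves (\ref{eq:claim}).

Suppose that $p$ gives a solution of index $k\geq1$. By (\ref{eq:claim}) and the monotonicity of $f$, we have $(-1)^i(f(q_i)-B)>0$ for $1\leq i\leq k$. Hence there are solutions of all the indices $1,\ldots,k-1$ as well. For $B>B_*$ there is also one of index $0$. So the slopes $p\geq\hat p_+$ give the indices $0,1,\ldots,k_+$.

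\emph{Slopes $p\leq\hat p_-$.} For $k\geq2$ the function $x_k$ decreases from $+\infty$ on $(p_-,\hat p_-]$. Let $q_2^-<q_3^-<\ldots$ be the roots of $x_k=b$ there. Then $m=k$ on $(q_k^-,q_{k+1}^-]$. For $p\in D$ with $p\leq q_2^-$ we have $m=1$. Indeed, $p<p_*$, and Lemma~\ref{Lem:free} applies if $p\notin T$.

On $[q_2^-,\hat p_-]$ the solution is trapped at $b$, and $J(b)<0$, so $H(b;p)$ is strictly decreasing. The argument above gives (\ref{eq:claim}) with the opposite sign, with $\pi_i\in(q_i^-,q_{i+1}^-)$ and $2\leq i<k$. A solution of index $k\geq2$ therefore forces $(-1)^i(f(q_i^-)-B)<0$ for $2\leq i\leq k$. Since $f\to+\infty$ at the left end of $D$, the slopes $p\leq\hat p_-$ give the indices $k_-,\ldots,1$.

By (\ref{eq:strip}), no solution in case (1) has its slope in $P$. This proves (1).

\emph{The count.} Put
$$
\Lambda=b^{-1/4}\bigl(h+4\sigma(b)^3\bigr)\asymp b^{1/4}(B+\sigma(b))^2,\qquad\rho=1+\frac{\log b}{1+\Lambda}.
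$$
By (\ref{eq:strip}), solutions with slopes in $P$ occur only if $\Lambda\leq C$. So Lemma~\ref{Lem:middle} shows that there are $O(\rho)$ of them. It remains to prove that each of the two other groups has $\frac2\pi\mathcal S(b,h)+O(\rho)$ members.

Let $\bar p$ be the smallest point of $[\hat p_+,q_1]$ with $H(b;\bar p)\geq h$, or $\bar p=q_1$ if there is none. No solution has its slope in $[\hat p_+,\bar p)$. Each index occurs at most once, and by (\ref{eq:claim}) the function $f-B$ changes sign at least $m(\bar p)-2$ times. Hence the first group has $m(\bar p)+O(1)$ members.

Consider $y(\cdot\,;\bar p)$, and let $n$ be as in Proposition~\ref{Prop:n}. On $[x_1,b]$ we have $J\neq0$, so the zeroes of $v$ and $y'$ interlace by Equation~(\ref{eq:J}). On $(a,x_1)$ the function $J$ increases. A maximum of $y$ there cannot be followed by a minimum, as $J=-y''v$ would pass from positive to negative values. There are no maxima to the left of $a$, since $x_c>a$. Thus $m(\bar p)=2n+O(1)$, and
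\begin{equation}\label{eq:m}
m(\bar p)=\frac2\pi\mathcal S\bigl(b,H(b;\bar p)\bigr)+O\bigl(1+x_c^{-5/4}\log(b/x_c)\bigr).
\end{equation}
There are three cases.

If $H(b;\bar p)=h$, then $x_c^{5/4}\asymp1+\Lambda$ by Lemma~\ref{Lem:E}, and (\ref{eq:m}) is the required estimate.

If $H(b;\bar p)>h$, then $\bar p=\hat p_+$, so $\Lambda\leq C$ and $\rho\asymp\log b$. We have
$$
|\partial_h\mathcal S|=\frac12\int_0^\pi\frac{d\varphi}{\sqrt{\lambda-e_3}}\leq Cb^{-1/4}(1+|\log r|).
$$
By (\ref{eq:strip}), both $h$ and $H(b;\bar p)$ lie within $Cb^{1/4}$ of $-4\sigma^3$. Integration shows that the two values of $\mathcal S$ differ by $O(\log b)$.

If $H(b;\bar p)<h$, then $\bar p=q_1$ and $m(\bar p)\leq1$. Lemma~\ref{Lem:zero}, applied twice, gives $x_c\geq\frac49b$. So (\ref{eq:m}) yields $0\leq\mathcal S(b,h)\leq\mathcal S(b,H(b;\bar p))=O(1)$.

For the second group take as $\bar p$ the largest point of $[q_2^-,\hat p_-]$ with $H(b;\bar p)\geq h$, or $q_2^-$ if there is none. The same three cases complete the proof.
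\end{proof}

\begin{corollary}\label{Cor}
Let $a$, $A$, $B$ be fixed, with $T(a,A)\neq\emptyset$; for example, $a=A=0$. Then, as $b\to+\infty$,
$$
N=\kappa\,b^{5/4}+O\bigl(1+|B|\,b^{3/4}\bigr),\qquad\kappa=\frac{2^{15/4}\,\Gamma(3/4)}{5\sqrt\pi\,\Gamma(1/4)}=0.513\ldots,
$$
and for all large $b$ each index occurs at most twice.
\end{corollary}
\begin{proof}
We have
$$
\mathcal S(b,0)=2(b/2)^{5/4}\int_0^1\sqrt{u-u^3}\,du=\frac{\pi\kappa}4\,b^{5/4}.
$$
Also $V(b,B)=O(|B|b)$, and $\partial_h\mathcal S=O(b^{-1/4})$ for $h=O(b)$. Now apply Theorem~\ref{Thm:main}.
\end{proof}

\begin{remark}
Let $T\neq\emptyset$ and $B=\theta\sigma(b)$ with $-2<\theta<1$. By Inequality~(\ref{eq:count}), $N$ grows like a positive multiple of $b^{5/4}$. So neither of the constants $-2$ and $1$ in the definition of $\mathcal W$ can be improved in Theorem~\ref{Thm:Z}.
\end{remark}

In the strip $|B+\sigma(b)|<Cb^{-1/8}$ our proof orders all but $O(\log b)$ of the solutions. The exceptions have their slopes in $P$, where the integrals $K_k$ change sign. The following statement would remove the exception, and we have not proved it.
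\begin{conjecture}\label{Con}
For all $a<b$, $A$, and $B>B_*$, the indices of the solutions of Problem~{\rm(\ref{bvp})} form a list of the type {\rm(\ref{eq:list})}.
\end{conjecture}

\end{document}
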